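\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\begin{document}

\title{Exact threshold of generalized phase synchronization
in unidirectionally driven chaotic oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a chaotic drive can phase synchronize any number of
uncoupled chaotic responses, without a single slip, while none of them
is locked to the drive at any ratio. For drives with an expanding
one-dimensional return map, and couplings that modulate the speed of the
responses, we find the optimal threshold for this generalized phase
synchronization to survive detuning and noise. It equals half the
logarithmic width of the responses' frequency band and is independent of
the drive. Locking the responses to the drive costs, in addition,
exactly half the logarithmic width of the drive's band.
\end{abstract}

\maketitle

Phase synchronization (PS) of chaos, in which two phases stay a bounded
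distance apart while the amplitudes remain irregular, has been studied
for thirty years \cite{RPK}. Under one-way coupling it is usually
compared with generalized synchronization (GS), where the drive
determines the response state, so that two copies of a response converge
\cite{GS}. Lee, Kye, Rim, Kwon, and Kim \cite{Lee} found a phase
analogue of this convergence. They fed different components of a
R\"ossler drive into two R\"ossler responses, which then appeared phase
synchronized with each other but not with the drive. They named the
effect generalized phase synchronization (GPS). It survived a detuning
of $\pm0.005$, was lost at $\pm0.01$, and was not found when the drive
was faster than the responses.

That evidence is numerical and cannot exclude rare phase slips, which
related theories lead one to expect. Common noise brings phases together
\cite{Noise}, but Yoshimura et al.\ \cite{Yoshimura} and Dolmatova et
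al.\ \cite{Dolmatova} showed that detuned oscillators keep slipping.
Pikovsky et al.\ \cite{UPO} explained slip-free locking to a periodic
force by the overlap of the Arnold tongues of the unstable cycles. Park
et al.\ \cite{Park} showed that it becomes imperfect when the cycles
lock at different ratios. Optimal designs are known for limit cycles
under periodic or random forcing \cite{Optimal}. Mode locking is known
to be generic for circle maps over quasiperiodic drives and broad
classes of strictly ergodic drives \cite{Generic}. All orbits of those
drives share the same time averages, which is not true of a chaotic
drive. To our knowledge it has remained open {\it whether GPS under such
a drive can be exact and robust} and {\it how much coupling it needs}.

In this report we answer both questions for a class of drives that
includes the folded-band model of the R\"ossler attractor and the
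Smale--Williams and Plykin attractors. The responses may be arbitrarily
different, the drive may be faster or slower than they are, and the
locking holds for all initial conditions and all times. The coupling
function is constructed for the purpose, and we prove that none of the
same type does better. We do not claim that the particular diffusive
coupling of Ref.~\cite{Lee} is free of slips.

Oscillator 1 is the drive, a continuous flow $\varphi_t$ on a compact
set $X\subset\mathbb R^d$. Oscillators $k=2,\dots,N$, with $N\ge3$, are
the responses, given by smooth vector fields ${\bf F}_k$ on compact
invariant sets $X_k$. Each oscillator has a continuous phase $\theta_k$,
for instance a polar angle, which we unwrap along trajectories. Without
coupling, its frequency band $[a_k,b_k]$ is defined by
\begin{equation}
a_k=\lim_{L\to\infty}\ \min_{\rm orbits}
\frac{\theta_k(L)-\theta_k(0)}{L},
\end{equation}
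and by the same formula with a maximum for $b_k$. Both limits exist, and
each is the mean frequency of some orbit \cite{Jenkinson}. We assume
$a_k>0$.

We also use the phase averaged along the free orbit,
$\vartheta_k=L^{-1}\int_0^L\theta_k(t)\,dt$. It is a continuous phase at
bounded distance from $\theta_k$. Its free rate of change is
$\nu_k=[\theta_k(L)-\theta_k(0)]/L$. Hence, for any $\eta>0$, a large
$L$ gives
\begin{equation}
a_ke^{-\eta}\le\nu_k\le b_ke^{\eta}
\label{nu}
\end{equation}
at every point.

The drive acts on the time scale of each response, as in the control
scheme of Ref.~\cite{Belykh}:
\begin{eqnarray}
\dot{\bf x}_k&=&e^{u_k({\bf v}_k,{\bf x}_k)+\zeta_k(t)}\,
{\bf F}_k({\bf x}_k),\qquad |u_k|\le\epsilon,\nonumber\\
{\bf v}_k(t)&=&{\bf E}_k({\bf x}_1(t-d_k))+{\bf e}_k(t).
\label{model}
\end{eqnarray}
The coupling functions $u_k$ are continuous, and the delays $d_k$ are
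arbitrary. Each ${\bf E}_k$ is a continuous one-to-one measurement on
$X$. For example, two responses may receive delay embeddings of two
different drive components, so that their inputs are correlated but not
identical. The terms $\zeta_k$ and ${\bf e}_k$ are arbitrary bounded
measurable functions representing detuning and noise.

Under Eq.~(\ref{model}) a response runs along its free orbit at a
modified speed, with $\dot\vartheta_k=\nu_ke^{u_k+\zeta_k}$. Its own
return map is unchanged. A chaotic response therefore stays chaotic, and
GS does not occur.

We speak of GPS if all differences $\theta_j-\theta_k$ with $j,k\ge2$
are bounded for $t\ge0$. We speak of PS if all $m\theta_1-n\theta_k$ are
bounded for one pair of positive integers $m,n$. Either is {\it robust}
if it holds for all initial conditions and for all $\zeta_k,{\bf e}_k$
below some positive bound. Let $\epsilon_{\rm GPS}$ and
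$\epsilon_{\rm PS}$ be the infima of the amplitudes $\epsilon$ for which
some coupling functions give robust GPS and robust PS. With
$a=\min_{k\ge2}a_k$ and $b=\max_{k\ge2}b_k$, put
\begin{equation}
\epsilon_r=\frac12\ln\frac ba,\qquad
\epsilon_d=\frac12\ln\frac{b_1}{a_1}.
\end{equation}
Note that $\epsilon_d>0$ as soon as two cycles of the drive have
different mean frequencies.

We first treat conventional PS, following the overlap idea of
Ref.~\cite{UPO}. Without noise, the coupling changes a mean frequency by
at most a factor $e^{\pm\epsilon}$. Pair the fastest response orbit with
the slowest drive orbit, and conversely. PS with ratio $\rho=m/n$ then
requires
\begin{equation}
e^{-\epsilon}b\le\rho a_1,\qquad \rho b_1\le e^{\epsilon}a,
\label{overlap}
\end{equation}
and hence $\epsilon\ge\epsilon_r+\epsilon_d$.

If $\epsilon$ is larger, some rational $\rho$ satisfies both
inequalities strictly. Extend the function
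${\bf E}_k({\bf x}_1)\mapsto e^{im\vartheta_1}$ to a continuous
$W_k({\bf v})$ with $|W_k|\le1$, and take
$u_k=\epsilon\,{\rm Im}(W_ke^{-in\vartheta_k})$. Up to the input noise
this is $\epsilon\sin\chi$, where
$\chi=m\vartheta_1(t-d_k)-n\vartheta_k(t)$. For small $\eta$ and small
noise, Eq.~(\ref{nu}) gives $\dot\chi<0$ at $\chi=\pi/2$ and
$\dot\chi>0$ at $\chi=-\pi/2$, modulo $2\pi$. So $\chi$ is bounded, and
for every drive
\begin{equation}
\epsilon_{\rm PS}=\epsilon_r+\epsilon_d.
\label{PS}
\end{equation}

Next we specify the drives for which the term $\epsilon_d$ can be
avoided. Assume that the drive has a compact Poincar\'e section
$\Sigma$, with continuous return time $\tau>0$ and return homeomorphism
$f$. Thus each point of $X$ is uniquely $\varphi_t(x)$ with $x\in\Sigma$
and $0\le t<\tau(x)$. The phase $\theta_1$ gains $2\pi$ per return.

Let $I$ be an interval, a circle, or any finite connected graph, with
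distance measured by arc length. Let $g:I\to I$ be continuous,
topologically transitive, and piecewise expanding. The last condition
means that $g$ is $C^1$ with $|g'|\ge\lambda>1$ outside a finite set
$Z$, in which we include the vertices and their preimages. We say that
the drive has an {\it expanding one-dimensional return map} if there is
a continuous $p:\Sigma\to I$ such that $p\circ f=g\circ p$ and the past
values $p(f^{-j}x)$, $j\ge0$, determine $x$.

Every transitive piecewise monotone interval map is piecewise expanding
in a suitable coordinate \cite{Parry}. The definition therefore covers
folded-band attractors built on transitive unimodal maps. It also covers
every flow whose section is a connected one-dimensional hyperbolic
attractor \cite{Williams}. The return time is unrestricted.

{\it Theorem 1. For every drive with an expanding one-dimensional return
map and every finite set of responses,}
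\begin{equation}
\epsilon_{\rm GPS}=\epsilon_r .
\label{GPS}
\end{equation}
{\it For $\epsilon>\epsilon_r$ and $0<\gamma<\epsilon-\epsilon_r$, the
coupling can be chosen to tolerate all $|\zeta_k|\le\gamma$. If
$\epsilon_d>0$, it can also be chosen so that $\theta_k-\rho\theta_1$ is
unbounded for every response, every real $\rho$, and every drive
trajectory whose forward orbit is dense in $X$.}

Between $\epsilon_r$ and $\epsilon_r+\epsilon_d$, then, the responses
can be synchronized with each other, although no coupling can achieve
this by locking them to the drive. The theorem rests on the following
statement, which says that a chaotic drive can serve as an arbitrarily
accurate clock of any frequency.

{\it Theorem 2. Fix $g$ as above, a continuous $T:I\to(0,\infty)$, and
$\Omega,\eta>0$. There is $\delta>0$ with the following property.
Suppose that a drive admits a continuous $p:\Sigma\to I$ with}
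\begin{equation}
{\rm dist}\big(p(fx),g(px)\big)\le\delta,\qquad
\Big|\ln\frac{\tau(x)}{T(px)}\Big|\le\frac\eta2 .
\label{close}
\end{equation}
{\it Then each finite stretch of a drive trajectory has a piecewise
linear reference phase $\Phi(t)$ with
$\Omega e^{-\eta}\le\dot\Phi\le\Omega e^{\eta}$, and each measurement
${\bf E}$ has a smooth function $s({\bf v},\theta)\in[-1,1]$,
$2\pi$-periodic in $\theta$, such that the following holds. Let
${\bf v}(t)$ be within a fixed small distance of
${\bf E}({\bf x}_1(t))$, and let $\theta(t)$ be a Lipschitz function
satisfying, almost everywhere,}
\begin{equation}
\begin{array}{ll}
\dot\theta\ge\Omega e^{\eta}&\mbox{when }s({\bf v},\theta)=1,\\[2pt]
\dot\theta\le\Omega e^{-\eta}&\mbox{when }s({\bf v},\theta)=-1.
\end{array}
\label{steer}
\end{equation}
{\it Then $\theta-\Phi$ changes by at most $\eta$ between any two times
of the stretch, however long it is.}

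Here $\Phi$ depends neither on ${\bf E}$ nor on $\theta$, and $s$ does
not depend on the trajectory.

{\it Proof of Theorem 1.} Let $\epsilon<\epsilon_r$, fix a drive
trajectory, and omit the noise. A response on an orbit of free frequency
$b$ runs at mean rate at least $e^{-\epsilon}b$. One on an orbit of free
frequency $a$ runs at mean rate at most
$e^{\epsilon}a<e^{-\epsilon}b$. If these orbits belong to different
responses, GPS fails. If they belong to the same response, a fixed
trajectory of another response cannot follow both, so GPS fails again.

Now let $\epsilon>\epsilon_r$. Put $\Omega=\sqrt{ab}$ and take
$0<\eta\le(\epsilon-\epsilon_r-\gamma)/2$. The maps
$p_j=p\circ f^{-j}$ satisfy $p_j\circ f=g\circ p_j$ and
$p_j=g\circ p_{j+1}$. The continuous functions of the form
$A\circ p_j$, $j\ge0$, thus form an algebra that separates the points of
$\Sigma$. By the Stone--Weierstrass theorem, Eq.~(\ref{close}) holds
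with $\delta=0$ for some $p_j$ and $T$.

Let $s_k$ be the function that Theorem 2 assigns to ${\bf E}_k$, and set
\begin{equation}
u_k=\epsilon\,s_k({\bf v}_k,\vartheta_k).
\end{equation}
When $s_k=1$, Eq.~(\ref{nu}) gives
$\dot\vartheta_k\ge\Omega e^{\epsilon-\epsilon_r-\eta-\gamma}
\ge\Omega e^{\eta}$. The case $s_k=-1$ is symmetric. Hence all the
functions $\vartheta_k(t+d_k)$ follow the same $\Phi$, and their
differences never change by more than $2\eta$. Removing the delays and
the averaging alters the phases by bounded amounts. This proves robust
GPS.

Finally, take also $\eta<\epsilon_d$. A dense drive trajectory contains
arbitrarily long stretches with mean frequency arbitrarily close to
$a_1$, and likewise for $b_1$. If $\theta_k-\rho\theta_1$ were bounded,
we would get $\rho a_1\ge\Omega e^{-\eta}$ and
$\rho b_1\le\Omega e^{\eta}$. This gives $\epsilon_d\le\eta$, a
contradiction. $\square$

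The idea behind Theorem 2 is to round the ideal advance $\Omega\tau$ in
each return to a multiple of a small angle $2\pi/q$. The difficulty is
that a continuous device cannot reliably make a discontinuous decision
in bounded time \cite{Lamport}. Near a rounding threshold two responses
could decide differently, and these errors would accumulate. We
therefore put the thresholds at points that land on repelling cycles. A
doubtful decision is kept pending in the response phase until the drive
leaves the cycle, and the side on which it leaves settles the decision.
Two lemmas make this precise. The multiplier of a cycle is the
derivative of $g$ around it over one least period.

{\it Lemma 1. Let $J\subset I$ be an open arc and $F\supset Z$ a finite
set. There is a point $z\in J$ whose orbit is finite and avoids $F$, and
which is either (A) periodic with negative multiplier, or (B)
nonperiodic and mapped eventually onto a cycle with positive
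multiplier.}

{\it Proof.} The images of the finitely many monotone branches of $g^j$
on $J$ have total length at least $\lambda^j|J|$. For large $j$ two of
them overlap. So $g^j$ maps two disjoint subarcs of $J$ onto the same
open arc $K$. By transitivity we may shrink $K$ so that
$g^l(K)\subset J$ for some $l$.

A transitive graph map either has dense periodic points or is conjugate
to an irrational rotation \cite{Blokh}. The second case is excluded
because $g$ is not injective. Thus $K$ contains infinitely many periodic
points. Choose one, $z_*$, whose cycle avoids the finite set
$F\cup g(F)\cup\dots\cup g^j(F)$. If its multiplier is negative, take
$z=g^l(z_*)$. Otherwise consider two preimages of $z_*$ in $J$ under
$g^j$. Their orbits avoid $F$. At most one of them is periodic, since
$g^j$ is injective on periodic points, so we take a nonperiodic one.
$\square$

{\it Lemma 2. Let $h:I\to\mathbb R$ be continuous. There are finitely
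many closed cells $K_\alpha$ covering $I$, distinct heights
$c_\alpha\in(0,1)$, and $r>0$ with the following property. Let
$V_\alpha$ be the closed $r$-neighborhood of $K_\alpha$, and put}
\[
Y(\xi)=\{c_\alpha+j:\ g(\xi)\in V_\alpha,\ j\in\mathbb Z\}.
\]
{\it There are maps $P_\xi:Y(\xi)\to\mathbb R$, $\xi\in I$, such that}

{\it (i) $P_\xi(y)\in c_\beta+\mathbb Z$ for a cell with
${\rm dist}(\xi,K_\beta)\le r/\lambda$;}

{\it (ii) $\xi\mapsto P_\xi(c_\alpha)$ is locally constant on
$g^{-1}(V_\alpha)$;}

{\it (iii) $|y-P_\xi(y)-h(\xi)|\le3$;}

{\it (iv) $P_\xi$ is nondecreasing and $P_\xi(y+1)=P_\xi(y)+1$.}

{\it Proof.} We first round $h$. Approximate it within $1/4$ by a
piecewise linear function that is not an integer at any vertex or break
point, and take the integer part. This gives a step function $\psi$ with
finitely many jumps, each of size one and interior to an edge. Since $g$
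is onto, for each edge there is a small arc that $g$ maps
homeomorphically into that edge. Choose these arcs disjoint and free of
jumps, and raise $\psi$ by one on an interior subarc of each.

Now move the jumps slightly, one after another, to points supplied by
Lemma 1. At each step let $F$ contain $Z$, $g(Z)$, and the orbits
already chosen. We obtain $|\psi-h|\le3/2$, and the jump points have
disjoint finite orbits that avoid $Z\cup g(Z)$.

Let $Q$ consist of the points $g^j(z)$, where $z$ is a jump point and
$j\ge1$. Then $g^{-1}(Q)$ is finite, avoids $Z$, and contains both $Q$
and the jump points. Attach an arrow to each point of $Q$ as follows. At
a jump point $z$ take the direction in which $\psi$ decreases. Carry it
by $g$ to $g(z),g^2(z),\dots$, until each of these points has an arrow.
Then $g$ carries arrows to arrows, except at jump points of type (A).
There the negative multiplier makes the arrow point in the direction in
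which $\psi$ increases.

The cells are the closures of the components of $I\setminus Q$. Each
edge carries two opposite arrows, which come from the raised subarc. A
cycle of cells following the arrows would have to traverse a whole edge,
so there is no such cycle. We can therefore choose distinct heights
$c_\alpha\in(0,1)$ that increase across every arrow.

For small $r$, the closed $r$-neighborhoods of the points of $Q$ are
disjoint arcs. Their preimages are disjoint {\it short arcs}, one around
each $z\in g^{-1}(Q)$, extending at most $r/\lambda$ from $z$. Each
short arc is mapped homeomorphically onto the neighborhood of $g(z)$.

If $g(\xi)\in K_\alpha\setminus Q$, then $\xi$ is not a jump point and
lies in a unique cell $K_\beta$. Define
\begin{equation}
P_\xi(c_\alpha+j)=c_\beta+j-\psi(\xi).
\label{parent}
\end{equation}
Any other $\xi\in g^{-1}(V_\alpha)$ lies in a short arc, one half of
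which is mapped into $K_\alpha$. There we use the constant value that
Eq.~(\ref{parent}) takes on that half. This gives (i) and (ii). For
small $r$, the value of $\psi$ used is within $2$ of $h(\xi)$, which
gives (iii).

Monotonicity needs checking only in a short arc, since elsewhere
$g(\xi)$ lies in just one $V_\alpha$. Let $z$ be the point of
$g^{-1}(Q)$ in the arc, and let the arrow at $g(z)$ lead from $K_\alpha$
to $K_{\alpha'}$. Then $c_\alpha<c_{\alpha'}<c_\alpha+1$. Let
$(\beta,\psi)$ and $(\beta',\psi')$ be the cell and the step value on
the corresponding sides of $z$. We need $0\le D\le1$, where
\[
D=P_\xi(c_{\alpha'})-P_\xi(c_\alpha)
 =(c_{\beta'}-c_\beta)+(\psi-\psi').
\]
By the choice of arrows there are four cases:
\[
\begin{array}{lccc}
 & c_{\beta'}-c_\beta & \psi-\psi' & D\\ \hline
z\notin Q,\ \mbox{no jump} & 0 & 0 & 0\\
z\in Q,\ \mbox{no jump} & \in(0,1) & 0 & \in(0,1)\\
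\mbox{jump of type (A)} & \in(-1,0) & 1 & \in(0,1)\\
\mbox{jump of type (B)} & 0 & 1 & 1
\end{array}
\]
This proves (iv). $\square$

Order-preserving combinatorics of a similar kind describes hyperbolic
matrix products over symbolic shifts \cite{ABY}. There the base is
totally disconnected. Here the cells must overlap, which is why the
repelling cycles are needed.

{\it Proof of Theorem 2.} Choose an integer $q$ so large that
\begin{equation}
\frac{4\pi}{q}\le\eta,\qquad
\frac{8\pi}{q}\le(1-e^{-\eta/2})\,\Omega\min T .
\label{q}
\end{equation}
Apply Lemma 2 to $h=q\Omega T/2\pi$, and put $\delta=r-r/\lambda$.
Choose $0<w<1/2$ so that the closed intervals of radius $w$ around the
points $c_\alpha+j$ are disjoint. Choose $\mu>0$ with $\mu(3+w)<w$, and
define
\[
G_\xi(y)=(1-\mu)P_\xi(y)+\mu\,[y-h(\xi)].
\]
By (iv), $G_\xi(y')-G_\xi(y)>2\mu w$ whenever $y'>y$ in $Y(\xi)$. So the
closed intervals of radius $\mu w$ around the points $G_\xi(y)$ are
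disjoint and ordered like the $y$. By (iii), each lies strictly inside
the interval of radius $w$ around $P_\xi(y)$.

For $x\in\Sigma$, $\xi=p(x)$, and $y\in Y(\xi)$, define a {\it strip}
over the return that starts at $x$. At time $\sigma\tau(x)$,
$0\le\sigma\le1$, its upper and lower edges are
\begin{equation}
\Theta^\pm=\frac{2\pi}{q}
\Big[(1-\sigma)\big(G_\xi(y)\pm\mu w\big)+\sigma(y\pm w)\Big].
\label{strip}
\end{equation}
By (iii), each edge advances during the return by $\Omega T(\xi)$, with
an error of at most $8\pi/q$. By Eqs.~(\ref{close}) and (\ref{q}), its
speed lies in $[\Omega e^{-\eta},\Omega e^{\eta}]$.

Let $B^\pm$ be the set of all pairs
$(\varphi_{\sigma\tau(x)}(x),\,\Theta^\pm\bmod2\pi)$. These two sets are
compact by (ii). They are also disjoint. Indeed, strips over the same
return are disjoint, because they are ordered in the same way at both
ends. Over a point of $\Sigma$, the ending edges lie at the endpoints of
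the intervals $(2\pi/q)[c_\alpha+j-w,c_\alpha+j+w]$, while the starting
edges lie strictly inside these intervals.

Since ${\bf E}$ is one-to-one, the images of $B^+$ and $B^-$ in
$({\bf v},\theta)$ space are again compact and disjoint. Choose a smooth
$s$ with $|s|\le1$ that equals $\pm1$ on a neighborhood of the image of
$B^\pm$. For small input noise, Eq.~(\ref{steer}) shows that a phase
near an upper edge moves at least as fast as that edge. A phase near a
lower edge moves at most as fast as that edge. Thus no phase can enter a
strip during a return.

Now enclose the given stretch of trajectory between section crossings
$x_0,\dots,x_M$, at times $t_0<\dots<t_M$, and put $\xi_i=p(x_i)$. Pick
any $y_M\in Y(\xi_{M-1})$, and define backward
\[
y_i=P_{\xi_i}(y_{i+1}).
\]
This recursion is well defined. By (i) and Eq.~(\ref{close}), the cell
of $y_i$ is within $r/\lambda+\delta=r$ of $g(\xi_{i-1})$, so
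$y_i\in Y(\xi_{i-1})$ for $i\ge1$.

Each strip $(x_i,y_{i+1})$ begins inside the end of the preceding one.
Their union is therefore a barrier: a phase above it stays above it, and
a phase below it stays below it. By (iv), its translates by multiples of
$2\pi/q$ are barriers too.

Let $\Phi$ interpolate linearly between the values $2\pi y_i/q$ at the
times $t_i$. Its slope obeys the same bounds as the edge speeds, and the
barrier stays within $2\pi w/q$ of it. Put $U=q(\theta-\Phi)/2\pi$. For
any integer $j$, once $U\ge j+w$ we have $U\ge j-w$ at all later times.
Once $U\le j-w$ we have $U\le j+w$ at all later times. Hence $U$ changes
by at most $1+2w<2$, and $\theta-\Phi$ changes by at most
$4\pi/q\le\eta$. $\square$

As an example, take the tent map $g(\xi)=1-|2\xi-1|$ with return time
$1+\kappa\xi$, $\kappa>0$. Since $\xi+g(\xi)/2\le1$, time averages of
$\xi$ lie between $0$ and $2/3$, and the two fixed points attain these
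values. For two limit-cycle responses with frequencies
$\omega_2\le\omega_3$ we get
\[
\epsilon_{\rm GPS}=\tfrac12\ln\frac{\omega_3}{\omega_2},\qquad
\epsilon_{\rm PS}=\epsilon_{\rm GPS}
+\tfrac12\ln\Big(1+\frac{2\kappa}{3}\Big).
\]
Identical responses thus admit robust GPS at arbitrarily weak coupling,
whereas PS has a positive threshold.

The effect does not require an exactly one-dimensional return map,
because Theorem 2 allows an error $\delta$. For any drive satisfying
Eq.~(\ref{close}), with $\Omega=\sqrt{ab}$, the proof of Theorem 1 with
arbitrarily long averaging and small $\gamma$ gives
$\epsilon_r\le\epsilon_{\rm GPS}\le\epsilon_r+\eta$. This covers
strongly dissipative flows close enough to a fixed model $(g,T)$,
hyperbolic or not. Equation~(\ref{PS}) remains exact, so the gap between
the thresholds persists when $\eta<\epsilon_d$. We have not verified
Eq.~(\ref{close}) for the R\"ossler equations at specific parameter
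values.

Nor does the effect require speed modulation. Consider additive phase
equations $\dot\theta_k=\omega_k+\zeta_k(t)+\epsilon s_k$ with
$\omega_k>0$, where $|\zeta_k|\le\gamma$ includes the amplitude
fluctuations. Take $\Omega$ midway between the extreme $\omega_k$.
Theorem 2 then gives GPS whenever
$\epsilon>\gamma+(\omega_{\max}-\omega_{\min})/2$. Below this value,
constant perturbations $\zeta_k=\pm\gamma$ destroy GPS for every
coupling of amplitude $\epsilon$.

The function $s$ contains higher harmonics of the response phase. For a
folded-band drive they cannot be dispensed with. The following argument
is an application of Johnson's gap-labeling theory \cite{Johnson,JN}.

{\it Proposition. In the setting of Theorem 1, let $I$ be an interval,
let $p$ be onto, and let the drive have an ergodic measure of full
support. For $k=2,3$ let}
\[
\dot\theta_k=\omega_k+A_k+B_k\sin\theta_k+C_k\cos\theta_k ,
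\]
{\it where $A_k,B_k,C_k$ are continuous functions of the drive state.
Suppose that, with $\omega_3$ fixed, GPS holds on all trajectories for
all $\omega_2$ in an open interval. Then $\theta_k-m\theta_1$ is bounded
for some integer $m$.}

{\it Proof.} We first show that every continuous phase $\Psi$ on $X$
stays at bounded distance from some $m\theta_1$. The section $\Sigma$ is
an inverse limit of intervals, so it is connected. On $\Sigma$ the
function $e^{i\Psi}$ is uniformly approximated by $A\circ p_j$, with $A$
a nonvanishing complex function on the interval. Hence $\Psi$ has a
continuous real lift $\tilde\Psi$ on $\Sigma$. The advance of $\Psi$ in
one return, minus $\tilde\Psi(fx)-\tilde\Psi(x)$, is continuous in $x$
and lies in $2\pi\mathbb Z$. It is therefore a constant $2\pi m$, as
required.

Next, $\theta_2/2$ is the polar angle of a solution of
$\dot{\bf w}=[H({\bf x}_1)+\omega_2R/2]{\bf w}$, where $H$ is a
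continuous real traceless $2\times2$ matrix and $R$ generates rotations.
Over a flow with an ergodic measure of full support, such a system has
an exponential dichotomy on every open interval of $\omega_2$ on which
its rotation number is constant \cite{JN}. Here it is constant, because
$\theta_3$ does not depend on $\omega_2$. Twice the angle of the
unstable line is then a continuous phase $\Psi$ on $X$ that solves the
equation for $\theta_2$. Solutions cannot cross, so $\theta_2-\Psi$ is
bounded. $\square$

The first part of this proof also shows that, for these drives, the
absence of locking in Theorem 1 holds for every continuous definition of
the drive phase.

In conclusion, GPS exists as an exact and robust state, distinct from
both PS and GS. For the drives considered here its optimal threshold is
$\frac12\ln(b/a)$, whatever the frequency and phase diffusion of the
drive. Locking to the drive requires a further $\frac12\ln(b_1/a_1)$.
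This proves, for optimal couplings, the order of the two transitions
reported in Ref.~\cite{Lee}. It also shows that small detuning and a
slow drive are not intrinsic requirements. When the extreme frequencies
belong to different responses, our lower bound applies equally to mutual
coupling of the same amplitude, so connecting the responses to each
other would not lower the threshold. The cost of approaching the
threshold in our construction is a finer coupling function and a smaller
tolerance to noise in the inputs.

\end{document}
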